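\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\depth}{depth}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title{Cosupports of affine rings and shift operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Nakamura's theorem that finitely
generated commutative algebras over a field have full cosupport. The main step
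is a single identity between the forward and backward shift operators on a
polynomial ring in one variable. Neither pure-injective resolutions nor local
cohomology are used.
\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative. Let $R$ be a noetherian ring, and write
$\kappa(\fp)$ for its residue field at a prime ideal $\fp$. Benson, Iyengar and
Krause \cite{BIK}, building on work of Neeman \cite{Nee}, attached to each
complex $C$ of $R$-modules its \emph{cosupport}
$$\cosupp_R C=\{\fp\in\Spec R\mid \RHom_R(\kappa(\fp),C)\neq 0\}.$$
For a module $M$, the condition $\fp\in\cosupp_RM$ thus says that
$\Ext^j_R(\kappa(\fp),M)$ is non-zero for at least one $j$.

The cosupport of $R$ itself can be small: for a complete local ring it is just
the closed point, see \cite[Proposition 4.19]{BIK}. When $\cosupp_RR=\Spec R$,
the ring $R$ is said to have \emph{full cosupport}. Thompson
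\cite[Theorem 4.13]{Th} established this property for countable noetherian
rings. Nakamura then obtained it for \emph{affine rings}, that is, finitely
generated algebras over a field, with no restriction on the field.

\begin{theorem}[{Nakamura \cite[Theorem 1.1 and Corollary 1.2]{Nak}}]
\label{main}
If $R$ is an affine ring over a field $k$, then $\cosupp_RR=\Spec R$. In
particular, this holds for $R=k[X_1,\dots,X_n]$ and every $n\geq 0$.
\end{theorem}

The proof in \cite{Nak} rests on Thompson's theorem \cite[Theorem 4.6]{Th} on
cosupport along finite ring maps. That theorem is derived from the structure
theory of minimal pure-injective resolutions and from Enochs's base change
theorem for them \cite{En}; see \cite[\S 5]{NT} for a correction to one of its
ingredients. Nakamura uses it, with Noether normalization, first to reduce to
the zero ideal of a polynomial ring $R$, and again to show that a failure for
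$R$ would spread to every localization $R_f$. A \v{C}ech complex then carries
the failure to the top local cohomology of $R$, which is an injective hull,
and this gives a contradiction.

Our purpose is to prove Theorem \ref{main} without this machinery. We adjoin
one variable at a time, by means of the following statement. Here and below,
$Q(A)$ stands for the field of fractions of a domain $A$.

\begin{proposition}\label{step}
Let $A$ be any integral domain, and put $B=A[X]$. If $\Ext^i_A(Q(A),A)\neq 0$,
then $\Ext^j_B(Q(B),B)\neq 0$ for $j=i$ or for $j=i+1$.
\end{proposition}

The proof takes one long exact sequence and the identity \eqref{identity}
below. Passing from there to an arbitrary prime of an affine ring requires only
textbook facts: Noether normalization, the finiteness of depth, and a
change-of-rings spectral sequence.

Section 2 contains the whole proof, followed by a remark on the origin of its
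ideas. Section 3 records what the same argument says about the degrees in which
the $\Ext$ modules are non-zero.

\section{Proof of main result}

Two elementary observations will be used.

\begin{remark}\label{basic}
(i) Let $A\to B$ be a ring map, $F$ a flat $A$-module and $N$ a $B$-module.
The functor $B\otimes_A-$ takes a projective resolution of $F$ to one of
$B\otimes_AF$. Hence $\Ext^i_B(B\otimes_AF,N)\cong\Ext^i_A(F,N)$, naturally in
$F$ and $N$.

(ii) Let $A$ be a domain embedded in a field $L$. Then $L$ is a non-empty
direct sum of copies of $Q(A)$. Hence $L$ is flat over $A$, and
$\Ext^i_A(L,A)=0$ if and only if $\Ext^i_A(Q(A),A)=0$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{step}]
Assume that $\Ext^j_B(Q(B),B)=0$ for $j=i$ and $j=i+1$. Take an indeterminate
$y$, and put
$$L=Q(A)(y),\qquad V=\Ext^i_A(L,B).$$
Then $V$ is an $L$-vector space through the first argument. Each $A$-linear
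endomorphism of $B$ acts $L$-linearly on $V$ through the second argument, and we
denote the resulting operator by the same letter. Consider the two shifts
$$\sigma(f)=Xf,\qquad \tau(f)=\frac{f-f(0)}{X}\qquad (f\in B).$$
Since $\tau\sigma=1$, the following identity holds on $V$:
\begin{equation}\label{identity}
\tau\,(\sigma-y)(\sigma-y^{-1})=(\sigma+\tau)-(y+y^{-1}).
\end{equation}

Let $u$ be one of $y$, $y^{-1}$, $y+y^{-1}$. As $u$ is transcendental over
$Q(A)$, the $A$-algebra map $B\to L$ with $X\mapsto u$ is injective. Write $L_u$
for $L$ with this $B$-module structure, and apply $\Ext_B(-,B)$ to the exact
sequence
$$0\longrightarrow L[X]\xrightarrow{\ X-u\ }L[X]\longrightarrow L_u
\longrightarrow 0.$$
Since $L[X]=B\otimes_AL$, Remark \ref{basic}(i) identifies $\Ext^i_B(L[X],B)$
with $V$, and multiplication by $X$ with $\sigma$. We obtain an exact sequence
$$\Ext^i_B(L_u,B)\longrightarrow V\xrightarrow{\ \sigma-u\ }V\longrightarrow
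\Ext^{i+1}_B(L_u,B).$$
Its outer terms vanish, by our assumption and Remark \ref{basic}(ii). So
$\sigma-u$ is bijective on $V$ for all three values of $u$.

Next, the polynomial $(\sigma+\tau)^m(1)$ is monic of degree $m$ for each
$m\geq 0$. Hence $X^m\mapsto(\sigma+\tau)^m(1)$ defines an $A$-linear
automorphism $\gamma$ of $B$, and $\gamma\sigma=(\sigma+\tau)\gamma$. The
right-hand side of \eqref{identity} therefore equals
$\gamma\bigl(\sigma-(y+y^{-1})\bigr)\gamma^{-1}$, which is bijective on $V$.
Now \eqref{identity} shows that $\tau$ is bijective on $V$.

But $\tau$ kills the direct summand $A$ of $B=A\oplus XB$, so it kills the direct
summand $\Ext^i_A(L,A)$ of $V$. Thus $\Ext^i_A(L,A)=0$, and
$\Ext^i_A(Q(A),A)=0$ by Remark \ref{basic}(ii).
\end{proof}

For a domain $A$, put
$$e(A)=\inf\{i\mid \Ext^i_A(Q(A),A)\neq 0\},$$
with $\inf\emptyset=\infty$. Recall that, for a finitely generated module $M$
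over a noetherian ring $R$ and $\fp\in\Spec R$, the number
$$\depth M_\fp=\inf\{b\mid\Ext^b_{R_\fp}(\kappa(\fp),M_\fp)\neq 0\}$$
is finite exactly when $M_\fp\neq 0$, see \cite[Theorem 1.2.8]{BH}.

\begin{lemma}\label{reduction}
Let $R$ be a noetherian ring, $M$ a finitely generated $R$-module and $\fp$ a
prime ideal. If $R/\fp$ is finitely generated as a module over a subring $A$,
then
$$\inf\{j\mid\Ext^j_R(\kappa(\fp),M)\neq 0\}=e(A)+\depth M_\fp.$$
\end{lemma}

\begin{proof}
Put $S=R/\fp$, $K=Q(A)$ and $N_b=\Ext^b_R(S,M)$. The domain $S\otimes_AK$ is
finite-dimensional over $K$, so it is a field, namely $\kappa(\fp)$. By Remark
\ref{basic}(i), the change-of-rings spectral sequence for $R\to S$
\cite[Chapter XVI, \S 5]{CE} reads
$$E_2^{a,b}=\Ext^a_S(\kappa(\fp),N_b)\cong\Ext^a_A(K,N_b)\ \Longrightarrow\
\Ext^{a+b}_R(\kappa(\fp),M).$$

Each $N_b$ is finitely generated over $S$, hence over $A$. If $r_b$ is its rank
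over $A$, there is an exact sequence $0\to A^{r_b}\to N_b\to T\to 0$ with $T$
annihilated by a non-zero element of $A$. This element acts bijectively on $K$,
so $\Ext^a_A(K,T)=0$ for all $a$. Therefore
$$E_2^{a,b}\cong\Ext^a_A(K,A)^{r_b}.$$
Moreover $N_b\otimes_AK\cong (N_b)_\fp\cong\Ext^b_{R_\fp}(\kappa(\fp),M_\fp)$,
so $\inf\{b\mid r_b\neq 0\}=\depth M_\fp$.

Consequently $E_2^{a,b}=0$ unless $a\geq e(A)$ and $b\geq\depth M_\fp$. This
proves the inequality $\geq$. If both numbers are finite, the corner term at
$(a,b)=(e(A),\depth M_\fp)$ is non-zero and all differentials into or out of it
vanish, which gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\fp\in\Spec R$. By Noether normalization, $R/\fp$ is a finitely generated
module over a subring $A\cong k[X_1,\dots,X_m]$. Since $e(k)=0$, applying
Proposition \ref{step} $m$ times gives $e(A)\leq m$. By Lemma \ref{reduction},
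the module $\Ext^j_R(\kappa(\fp),R)$ is non-zero for $j=e(A)+\depth R_\fp$.
\end{proof}

\begin{remark}
The reduction to the zero ideal of a polynomial ring by Noether normalization
is Nakamura's. So is the idea of comparing several polynomial subrings of one
function field; our use of $y$, $y^{-1}$ and $y+y^{-1}$ grew out of his
observation that $R_f$ is finite over a polynomial ring, in the case of
$A[y,y^{-1}]$ over $A[y+y^{-1}]$. Lemma \ref{reduction} takes the place of
\cite[Theorem 4.6]{Th}.

The two algebraic devices in the proof of Proposition \ref{step} are classical.
The identity \eqref{identity} is the Wiener--Hopf factorization of a tridiagonal
Toeplitz operator, see \cite{Ca} for that theory. The polynomials
$\gamma^{-1}(X^m)$ are the monic Chebyshev polynomials of the second kind. We
are not aware of an earlier use of either device in the study of cosupport.
\end{remark}

\section{Applications}

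The proof above locates the first non-zero $\Ext$ module, and it works for any
finitely generated module in place of the ring.

\begin{corollary}\label{degree}
Let $M$ be a finitely generated module over an affine ring $R$ over a field $k$.
Let $\fp\in\Supp_RM$ and $m=\dim R/\fp$. Then the least $j$ with
$\Ext^j_R(\kappa(\fp),M)\neq 0$ is
$$e(k[X_1,\dots,X_m])+\depth M_\fp,$$
and this number is at most $m+\depth M_\fp$.
\end{corollary}

\begin{proof}
In the proof of Theorem \ref{main}, the number of variables is $\dim R/\fp$.
Apply Lemma \ref{reduction} to $M$ instead of $R$.
\end{proof}

For $\fp\notin\Supp_RM$, Lemma \ref{reduction} shows that all these modules
vanish. We thus recover the equality $\cosupp_RM=\Supp_RM$ of
\cite[Remark 2.6]{Nak}.

\begin{remark}
Lemma \ref{reduction} also reproves the cosupport formula of
\cite[Theorem 4.6]{Th}. Let $R\to R'$ be a finite map of noetherian rings, and
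let $\fq\in\Spec R'$ lie over $\fp\in\Spec R$. Both $R/\fp$ and $R'/\fq$ are
finite over $A=R/\fp$. Hence the conditions $\fp\in\cosupp_RR$ and
$\fq\in\cosupp_{R'}R'$ are each equivalent to $e(A)<\infty$.
\end{remark}

Finally, let $k$ be a field of cardinality $\aleph_s$, where $s$ is a
non-negative integer, and put $P_n=k[X_1,\dots,X_n]$. A conjecture of Gruson,
recorded by Thorup \cite{Tho}, predicts that $\Ext^i_{P_n}(Q(P_n),P_n)$ is
non-zero for $i=\min\{s+1,n\}$ and zero for all other $i$. Nakamura
\cite[Theorem 4.2]{Nak} confirmed it when this minimum is $2$. Proposition
\ref{step} reduces the non-vanishing half of the conjecture to the range
$n\leq s+1$.

\begin{corollary}
With the notation above, if $\Ext^{s+1}_{P_n}(Q(P_n),P_n)\neq 0$ for $n=s+1$,
then the same is true for every $n\geq s+1$.
\end{corollary}

\begin{proof}
Flat $P_n$-modules have projective dimension at most $s+1$, by
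\cite[II, Corollary 3.3.2]{RG}. Hence $\Ext^{s+2}_{P_n}(Q(P_n),P_n)=0$ for all
$n$, and the assertion follows by induction from Proposition \ref{step} with
$i=s+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIK}
D.~J. Benson, S.~B. Iyengar and H.~Krause,
\emph{Colocalizing subcategories and cosupport},
J. Reine Angew. Math. \textbf{673} (2012), 161--207.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed.,
Cambridge University Press, 1998.

\bibitem{Ca}
M.~C. C\^amara,
\emph{Toeplitz operators and Wiener--Hopf factorisation: an introduction},
arXiv:1710.11572.

\bibitem{CE}
H.~Cartan and S.~Eilenberg, \emph{Homological algebra},
Princeton University Press, 1956.

\bibitem{En}
E.~E. Enochs, \emph{Minimal pure injective resolutions of flat modules},
J. Algebra \textbf{105} (1987), 351--364.

\bibitem{Nak}
T.~Nakamura,
\emph{Cosupports and minimal pure-injective resolutions of affine rings},
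J. Algebra \textbf{540} (2019), 198--206; arXiv:1801.04476.

\bibitem{NT}
T.~Nakamura and P.~Thompson,
\emph{Minimal semi-flat-cotorsion replacements and cosupport},
J. Algebra \textbf{562} (2020), 587--620; arXiv:1907.04671.

\bibitem{Nee}
A.~Neeman, \emph{Colocalizing subcategories of $\mathbf{D}(R)$},
J. Reine Angew. Math. \textbf{653} (2011), 221--243.

\bibitem{RG}
M.~Raynaud and L.~Gruson,
\emph{Crit\`eres de platitude et de projectivit\'e},
Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Th}
P.~Thompson,
\emph{Cosupport computations for finitely generated modules over commutative
noetherian rings}, J. Algebra \textbf{511} (2018), 249--269; arXiv:1702.03270.

\bibitem{Tho}
A.~Thorup, \emph{Completeness of the ring of polynomials}, arXiv:1312.5509.

\end{thebibliography}
\end{document}
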